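\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prob}[thm]{PROBLEM}
\newtheorem{prop}[thm]{PROPOSITION}

\newcommand{\F}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fM}{{\mathfrak{M}}}
\newcommand{\bN}{{\bf N}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\mT}{{\mathbb T}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\vp}{{\varphi}}
\newcommand{\rk}{{\rm rk}}

\begin{document}

\title{Smooth realization of one-dimensional matchbox manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The realization problem for matchbox manifolds asks which of these spaces are homeomorphic to minimal sets of $C^r$-foliations. We solve it, for every $r \geq 1$, when the leaves are one-dimensional and oriented. Such a space is the suspension of a minimal homeomorphism of the Cantor set. We show that it is realized in class $C^1$ if and only if this homeomorphism has finite entropy, in class $C^r$ for $1<r<\infty$ if and only if it has a symbolic extension, and in class $C^\infty$ if and only if it is asymptotically $h$-expansive. In each case the homeomorphism is conjugate to a minimal set of an area-preserving diffeomorphism of the disk, and the foliation can be taken on the $3$-sphere. We also show that every minimal Cantor system which occurs in a $C^\infty$-diffeomorphism of any manifold already occurs in the Chirikov standard family. This includes all minimal Cantor systems of zero entropy.
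\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $\F$ be a $C^r$-foliation of a closed manifold $M$. A \emph{minimal set} of $\F$ is a non-empty closed union of leaves in which every leaf is dense. It is \emph{exceptional} if it is locally the product of a plaque with a Cantor set. Continua with this local structure are called \emph{matchbox manifolds}. Solenoids and tiling spaces are familiar examples, and they are defined without reference to an ambient manifold. This leads to the following question, which is Problem~1.3 of Hurder \cite{Hurder}. Dyer, Hurder and Lukina record it as open in their work \cite{DHL} on the Molino theory of equicontinuous matchbox manifolds.

\begin{prob}\label{prob-main}
Given $r \geq 1$, which minimal matchbox manifolds are homeomorphic to exceptional minimal sets of $C^r$-foliations of closed manifolds?
\end{prob}

In this paper we give the complete answer when the leaves are one-dimensional and oriented. No equicontinuity is assumed. In this case the first return map to a clopen transversal is a \emph{minimal Cantor system} $(X,T)$, that is, a homeomorphism of a Cantor set with all orbits dense. The matchbox manifold is homeomorphic to the suspension $\Sigma(X,T) = X \times [0,1]/(x,1) \sim (Tx,0)$; see \cite{AM}. The answer is given by the following conditions, whose terms are recalled in Section~\ref{subsec-entropy}.

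\begin{defn}\label{def-Er}
Let $r \in [1,\infty]$. The system $(X,T)$ satisfies condition $(E_r)$ if:
\begin{itemize}
\item for $r=1$, it has finite topological entropy;
\item for $1<r<\infty$, it has a symbolic extension;
\item for $r = \infty$, it is asymptotically $h$-expansive.
\end{itemize}
\end{defn}

These three conditions are distinct, even among minimal Cantor systems \cite{BFF,BD,DS}.

\begin{thm}\label{thm-main}
Let $(X,T)$ be a minimal Cantor system and let $r \in [1,\infty]$. The following are equivalent:
\begin{enumerate}
\item $(X,T)$ satisfies $(E_r)$;
\item $(X,T)$ is conjugate to a minimal set of an area-preserving $C^r$-diffeomorphism of the $2$-disk which is the identity near the boundary;
\item $(X,T)$ is conjugate to a minimal set of a $C^r$-diffeomorphism of some closed manifold;
\item $\Sigma(X,T)$ is homeomorphic to a minimal set of a one-dimensional $C^r$-foliation of $\mS^3$;
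\item $\Sigma(X,T)$ is homeomorphic to a minimal set of a one-dimensional $C^r$-foliation of some closed manifold.
\end{enumerate}
\end{thm}

The codimension in (4) is optimal, as a $C^2$-foliation of a closed surface has no exceptional minimal set \cite{Schwartz}. For $r=\infty$ we prove more. The \emph{Chirikov standard family} consists of the real analytic area-preserving maps
\begin{equation}\label{eq-standard}
F_\mu(u,v) = (2u + \mu \sin 2\pi u - v ,\ u) \ , \quad (u,v) \in \mT^2 = \mR^2/\mZ^2 \ .
\end{equation}

\begin{thm}\label{thm-standard}
Let $(X,T)$ be an asymptotically $h$-expansive minimal Cantor system. For every sufficiently large integer $N$ there is $\mu \in [N-10,N+10]$ such that $(X,T)$ is conjugate to a minimal set of $F_\mu$.
\end{thm}

Systems of zero entropy are asymptotically $h$-expansive. So are uniquely ergodic systems of finite entropy, by the tail variational principle of \cite{Dow}. Theorem~\ref{thm-standard} thus applies to all of these. The two theorems also show that the regularity of a realization can be improved, and its codimension reduced.

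\begin{cor}\label{cor-improve}
Let $\fM$ be an exceptional minimal set of a one-dimensional $C^r$-foliation of a closed manifold, and assume that the foliation is orientable along $\fM$.
\begin{enumerate}
\item If $r>1$, then for every finite $s$, the space $\fM$ is homeomorphic to a minimal set of a $C^s$-foliation of $\mS^3$.
\item If $r=\infty$, then $\fM$ is homeomorphic to a minimal set of a real analytic foliation of a closed $3$-manifold.
\end{enumerate}
\end{cor}

The necessity of $(E_r)$ comes from known theorems, stated in Section~\ref{subsec-necessity}. The case $r=1$ is classical. The case $r=\infty$ is Buzzi's theorem \cite{Buzzi}, which rests on Yomdin's theory \cite{Yomdin}. The intermediate case is the conjecture of Downarowicz and Newhouse \cite{DN}, proved for surfaces by Burguet \cite{Burguet}, and in all dimensions in the recent preprint of Luo and Yang \cite{LY}. The contribution of this paper is the converse: for minimal Cantor systems, these are the only obstructions to smoothness. The constructions do not use any of the results just cited.

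Earlier realizations concern particular classes. Subshifts occur in horseshoes. One-dimensional solenoids occur in smooth flows \cite{MM,GST}, and Clark and Hurder \cite{CH} embedded solenoids over tori in foliations. Hurder \cite{Hurder} constructed minimal matchbox manifolds with no $C^1$-realization. Boro\'nski, Kupka and Oprocha \cite{BKO} embedded every minimal Cantor system in the line so that its derivative vanishes, but the resulting maps of the line are not $C^1$. The examples in \cite{DN} show that diffeomorphisms can violate the stronger conditions $(E_r)$, but do not prescribe a conjugacy class. We know of no earlier result which realizes all minimal Cantor systems of zero entropy, even for $r=1$.

Our method is to find a function $V$ on the line and a continuous function $\vp$ on $X$ with $\vp \circ T^{-1} + \vp \circ T = V \circ \vp$. Where $V$ is steep, the solutions of this equation are indexed by symbol sequences. This is the anti-integrable limit of Aubry and Abramovici \cite{AA}, and it realizes only subshifts. To go further, we make the equation nearly degenerate at a sparse set of times. At those times it has several nearby solutions, and the choice among them stores information about $X$ at a smaller scale. The same mechanism is then reused at all scales. The equation is solved one scale at a time, in the spirit of multiscale analysis \cite{FS}. The use of near-tangencies to create entropy at small scales is familiar from \cite{DN}, and tangencies in the standard family were studied by Duarte \cite{Duarte}. A one-dimensional precursor of Theorem~\ref{thm-standard} is the discovery of odometers in tent maps by Block, Keesling and Misiurewicz \cite{BKM}. Our codings adapt the marker method of Krieger \cite{Krieger} and counting arguments from \cite{BFF,BD}.

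Section~\ref{sec-cantor} fixes notation, and Section~\ref{sec-links} develops the procedure for solving the equation. Section~\ref{sec-codes} turns the conditions $(E_r)$ for finite $r$ into codes, from which $V$ is built in Section~\ref{sec-finite}. Theorem~\ref{thm-standard} is proved in Section~\ref{sec-standard}, which is independent of Sections~\ref{sec-codes} and~\ref{sec-finite}. Section~\ref{sec-foliations} completes the proof of Theorem~\ref{thm-main} and lists the cases of Problem~\ref{prob-main} which we do not treat.

\section{Minimal Cantor systems}\label{sec-cantor}

In this section, we recall the entropy conditions and introduce towers. Throughout the paper, $(X,T)$ is a minimal Cantor system, and partitions of $X$ are finite and clopen.

\subsection{Names and entropy}\label{subsec-entropy}

The \emph{$\cP$-name} of $x$ on an interval of integers is the list of atoms of the partition $\cP$ containing the points $T^j x$, for $j$ in the interval. Let $\bN(\cP,\ell)$ be the number of $\cP$-names of length $\ell$. If $\cQ$ refines $\cP$, let $\bN(\cQ|\cP,\ell)$ be the largest number of $\cQ$-names of length $\ell$ which refine one and the same $\cP$-name. Set $h(\cQ|\cP) = \lim_{\ell} \ell^{-1} \log \bN(\cQ|\cP,\ell)$ and
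$$ h(T|\cP) = \sup_{\cQ} h(\cQ|\cP) \ . $$
This number does not increase when $\cP$ is refined. The topological entropy is $h(T) = h(T|\{X\})$. The system is \emph{asymptotically $h$-expansive} \cite{Mis} if $\inf_{\cP} h(T|\cP) = 0$, and then $h(T) < \infty$. A \emph{symbolic extension} is a continuous equivariant map onto $X$ from a two-sided subshift over a finite alphabet.

\subsection{Towers}\label{subsec-towers}

A \emph{marker sequence} is a chain of non-empty clopen sets $X = U_0 \supset U_1 \supset \cdots$ such that the least return time to $U_k$ tends to infinity. The \emph{level} of $x$ is $k(x) = \sup\{k \mid x \in U_k\}$. An orbit contains at most one point of infinite level, so the points of finite level are dense. We refer to the points of an orbit as \emph{sites}.

A \emph{$k$-tower} is an orbit segment $(x, Tx, \ldots, T^{\ell}x)$ joining two consecutive visits to $U_k$. Its \emph{height} $\ell$ is a locally constant function of $x \in U_k$, so is bounded. Its \emph{interior} sites, $T^j x$ for $0<j<\ell$, have level less than $k$. Its $\cP$-name is the $\cP$-name of $x$ on $[0,\ell)$. Each $(k+1)$-tower is a concatenation of $k$-towers, which meet at its interior sites of level $k$. Each site of $U_k$ is \emph{adjacent} to two $k$-towers, one ending and one starting there.

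\begin{lemma}\label{lem-markers}
Set $H_k = 10^k$. There is a marker sequence such that every $k$-tower has height in $[H_k, 3H_k]$.
\end{lemma}
\proof
Given $U_k$, choose a non-empty clopen set $W \subset U_k$ with all return times at least $H_{k+1}$. Mark the visits to $W$. Between two consecutive visits, repeatedly mark the first visit to $U_k$ which comes at least $H_{k+1}$ steps after the previous mark, as long as it is also at least $H_{k+1}$ steps before the next visit to $W$. The marked points form a clopen set $U_{k+1}$. The gaps between them lie in $[H_{k+1}, 2H_{k+1} + 3H_k]$.
\endproof

\section{Links}\label{sec-links}

In this section, we reduce the realization problem to a difference equation, and describe how to solve this equation along towers of increasing level.

\subsection{The difference equation}

For a continuous function $V \colon \mR \to \mR$, define a homeomorphism of the plane by $f_V(u,v) = (V(u) - v, u)$.

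\begin{lemma}\label{lem-embed}
Let $\vp \colon X \to \mR$ be a continuous solution of
\begin{equation}\label{eq-main}
\vp(T^{-1}x) + \vp(Tx) = V(\vp(x)) \ ,
\end{equation}
such that the sequence $(\vp(T^j x))_{j \in \mZ}$ determines $x$. Then $\Phi(x) = (\vp(x), \vp(T^{-1}x))$ conjugates $(X,T)$ to a minimal set of $f_V$.
\end{lemma}
\proof
We have $f_V \circ \Phi = \Phi \circ T$. As $f_V$ is invertible, $\Phi(x)$ determines every $\vp(T^j x)$. Hence $\Phi$ is injective.
\endproof

\subsection{Gluing}

Let $B$ be either $[-1,1]$ or the closed unit disk in the complex plane. Fix a marker sequence. Suppose that each site $y$ of finite level is given a compact set $J(y) \subset B$ and a continuous function $V_y$ on $J(y)$.

\begin{defn}\label{def-link}
Let $\Omega \subset B$ be a closed interval or disk. A \emph{link} with domain $\Omega$ on a tower $(x_0, \ldots, x_\ell)$ is a list of functions $u_0, \ldots, u_\ell$ of $(z,z') \in \Omega^2$, each $1$-Lipschitz for the maximum metric, such that $u_0 = z$, $u_\ell = z'$, and
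$$ u_j \in J(x_j) \ , \quad V_{x_j}(u_j) = u_{j-1} + u_{j+1} \quad {\rm for} ~ 0<j<\ell \ . $$
Write $R^+(z,z') = u_1$ and $R^-(z,z') = u_{\ell-1}$. The link has \emph{coupling at most $t$} if $R^+$ is $t$-Lipschitz in $z'$ and $R^-$ is $t$-Lipschitz in $z$.
\end{defn}

A link on a $k$-tower is called a \emph{$k$-link}. A $0$-tower carries the trivial link, with $R^+ = z'$, $R^- = z$ and coupling $1$. If the two towers adjacent to a site $y$ carry links, the \emph{junction function} at $y$ is
\begin{equation}\label{eq-junction}
E(z;a,b) = V_y(z) - R^-(a,z) - R^+(z,b) \ ,
\end{equation}
where $R^-$ comes from the link on the left of $y$, and $R^+$ from the link on the right.

\begin{lemma}\label{lem-glue}
Consider $p$ consecutive towers, meeting at sites $y_1, \ldots, y_{p-1}$, which carry links with domain $\Omega$ and couplings at most $t_1, \ldots, t_p$. Suppose that for each $i$ the junction function at $y_i$ has a zero $Z_i(a,b) \in J(y_i) \subset \Omega$, defined for $a,b \in \Omega$, such that
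\begin{equation}\label{eq-Z}
|Z_i(a,b) - Z_i(a',b')| \leq \frac{t_i |a-a'| + t_{i+1}|b-b'|}{s_i} \ , \quad s_i \geq 4 \max\{t_i, t_{i+1}\} \ .
\end{equation}
Then for $(z,z') \in \Omega^2$, the system
$$z_0 = z \ , \quad z_p = z' \ , \quad z_i = Z_i(z_{i-1}, z_{i+1}) \quad (0<i<p)$$
has a unique solution. Evaluating the $i$-th link at $(z_{i-1}, z_i)$ gives a link on the concatenated tower, with coupling at most
$$ t_1 \cdots t_p \prod_{i=1}^{p-1} \frac{2}{s_i} \ \leq \ 2^{1-p} \, t_1 \ . $$
\end{lemma}
\proof
The system is the fixed point equation of a $\frac12$-contraction of $\Omega^{p-1}$. Let $d_i$ be the distance between the $i$-th entries of two solutions. Then $d_i \leq \frac14 (d_{i-1} + d_{i+1})$ for $0<i<p$, so all $d_i \leq \max\{d_0,d_p\}$. Thus we obtain a link.

Suppose that $d_0 = 0$. We claim that $d_i \leq (2t_{i+1}/s_i) \, d_{i+1}$ for $0<i<p$. By induction $d_{i-1} \leq \frac12 d_i$, so \eqref{eq-Z} gives $d_i \leq \frac18 d_i + (t_{i+1}/s_i) \, d_{i+1}$, and the claim follows. The function $R^+$ of the new link changes by at most $t_1 d_1$, which gives the stated bound. The argument for $R^-$ is symmetric.
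\endproof

We say that the new link is obtained by \emph{gluing}. We will repeatedly use that its function $R^+(z,z')$ equals the function $R^+$ of the first link evaluated at $(z,z_1)$, and likewise for $R^-$.

\subsection{Passing to the limit}

Suppose that for all $k \geq 1$ each $k$-tower carries a real link, with a fixed interval $\Omega$ as domain. Suppose that these links are locally constant as functions of the initial site of the tower, and that the $(k+1)$-links are obtained by gluing the $k$-links. Given locally constant functions $q_k \colon U_k \to \Omega$, extend $q_k$ to a locally constant function $\vp_k$ on $X$ by evaluating each $k$-link at the values of $q_k$ at the ends of its tower.

\begin{lemma}\label{lem-limit}
Suppose that $|\vp_m - q_k| \leq \eta_k$ on $U_k$ for all $m>k$, where $\eta_k \to 0$. Then $\vp_k$ converges uniformly to a continuous function $\vp$. For each $y$ of finite level, $\vp(y) \in J(y)$ and $V_y(\vp(y)) = \vp(T^{-1}y) + \vp(Ty)$.
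\end{lemma}
\proof
On a $k$-tower, both $\vp_k$ and $\vp_m$ are given by the link of that tower, with boundary values that differ by at most $\eta_k$. Hence $|\vp_m - \vp_k| \leq \eta_k$ on $X$. The assertions about $y$ hold for $\vp_m$ when $m > k(y)$, and they pass to the limit.
\endproof

\section{Codes}\label{sec-codes}

In this section, we derive from $(E_r)$, for finite $r$, a description of the points of $X$ by labels of controlled size. Here and in Section~\ref{sec-finite} we use the marker sequence of Lemma~\ref{lem-markers}.

A tower of height $\ell$ has at most $\ell/H_i$ interior sites of level at least $i$. Summing over its interior sites gives
\begin{equation}\label{eq-levelsum}
\sum_y \, (k(y)+1) \leq 2\ell \ .
\end{equation}
We will also use that there are $2^n$ finite sequences of positive integers with sum at most $n$.

\begin{defn}\label{def-code}
A \emph{code} consists of disjoint finite sets $\cL_0, \cL_1, \ldots$ and a locally constant assignment of a \emph{label} $c(x) \in \cL_{d(x)}$ to each $x$ of finite level. We call $d(x)$ the \emph{depth} of $x$, and set $c(x) = d(x) = \infty$ if $k(x) = \infty$. We require that, for some constant $C \geq 1$:
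\begin{enumerate}
\item[(C1)] $c(x)$ determines $k(x)$, with $k(x)/2 \leq d(x) \leq k(x)$, and $|\cL_d| \leq e^{CH_d}$;
\item[(C2)] at most $e^{CH_k}$ words of labels are read along the interiors of $k$-towers;
\item[(C3)] the sequence $(c(T^jx))_{j \in \mZ}$ determines $x$.
\end{enumerate}
The code is \emph{sparse} if, in addition,
\begin{enumerate}
\item[(C4)] $\sum_y H_{d(y)} \leq C \ell$ for each tower of height $\ell$, the sum being over its interior sites.
\end{enumerate}
\end{defn}

\subsection{Finite entropy}

\begin{prop}\label{prop-code}
If $h(T)<\infty$, then $(X,T)$ has a code.
\end{prop}
\proof
Take a refining sequence of partitions which starts with $\{X\}$ and has mesh tending to $0$. Repeating its terms often enough, we obtain such a sequence $(\cP_k)$ with $\bN(\cP_k,\ell) \leq e^{(h(T)+1)\ell}$ for all $\ell \geq H_k$. If $k(x) = k$, let $d(x) = k$, and let $c(x)$ consist of $k$ and the $\cP_k$-name of $x$ on $[-3H_{k+1}, 3H_{k+1}]$. Then (C1) holds.

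Every $(k+1)$-tower contains a site of level $k$, so every site lies within $3H_{k+1}$ steps of one. The labels along the orbit of $x$ thus determine the atom of $\cP_k$ containing $x$, for all $k$. This gives (C3).

The word of a $k$-tower is determined by the levels of its interior sites and by a $\cP_k$-name of length $9H_k+1$. By \eqref{eq-levelsum} there are at most $2^{6H_k}$ sequences of levels. This gives (C2).
\endproof

\subsection{Symbolic extensions}

The ranking argument below is a variant of the block counting in \cite{BD}.

\begin{prop}\label{prop-sparse}
If $(X,T)$ has a symbolic extension, then it has a sparse code.
\end{prop}
\proof
Let $\pi \colon Y \to X$ be a symbolic extension over $A \geq 2$ letters. Let $\{X\} = \cP_0, \cP_1, \ldots$ be refining partitions with mesh tending to $0$. Choose $\omega_n$ such that the atom of $\cP_n$ containing $\pi(\xi)$ is determined by $\xi_{-\omega_n} \cdots \xi_{\omega_n}$. Choose $0 = k_0 < k_1 < \cdots$ with $H_{k_n} \geq 2^{n+1} \omega_n$ for $n \geq 1$.

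For a $\cP_n$-name $w$ of length $\ell$, let $b_n(w)$ be the number of blocks $\xi_0 \cdots \xi_{\ell-1}$ which arise from points $\xi \in Y$ such that $\pi(\xi)$ has the name $w$ on $[0,\ell)$. Then $1 \leq b_n(w) \leq A^\ell$.

Let $Q$ be a $k_n$-tower, $n \geq 1$, composed of $k_{n-1}$-towers with $\cP_{n-1}$-names $w_1, \ldots, w_p$. List the $\cP_n$-names $w$ which refine $w_1 \cdots w_p$ in order of decreasing $b_n(w)$, breaking ties by a fixed rule. Let $\rk(Q) \geq 1$ be the position in this list of the name $w_Q$ of $Q$. A block counted by some $b_n(w)$ is a concatenation of blocks counted by the $b_{n-1}(w_i)$, and it is counted for at most $A^{2\omega_n}$ names $w$. Therefore
$$ \rk(Q) \, b_n(w_Q) \ \leq \ \sum_w b_n(w) \ \leq \ A^{2\omega_n} \prod_{i=1}^p b_{n-1}(w_i) \ . $$
Take logarithms, and sum this inequality over all $k_m$-towers $Q' \subset Q$ with $1 \leq m \leq n$. The terms $\log b_m$ telescope. If $Q$ has height $\ell$, we obtain
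\begin{equation}\label{eq-telescope}
\sum_{Q' \subset Q} \log \rk(Q') \ \leq \ \ell \log A + \sum_{m=1}^n \frac{\ell}{H_{k_m}} \, 2\omega_m \log A \ \leq \ 2 \ell \log A \ .
\end{equation}
In particular, $\log \rk(Q) \leq C_0 H_{k_n - 1}$, where $C_0 = 60 \log A$.

If $x$ is the first site of level $k_n - 1$ in a $k_n$-tower $Q$, set $\rk(x) = \rk(Q)$. For all other sites set $\rk(x) = 1$. Let $d(x)$ be the least integer $d \geq k(x)/2$ with $\log \rk(x) \leq C_0 H_d$, so that $d(x) \leq k(x)$. Let $c(x) = (k(x), d(x), \rk(x))$. Then (C1) holds.

The labels along an orbit determine its towers and their ranks. By induction on $n$, they determine the $\cP_n$-name of every $k_n$-tower. This gives (C3).

The choice of $d(x)$ implies that
$$H_{d(x)} \leq H_{\lceil k(x)/2 \rceil} + 10 \, C_0^{-1} \log \rk(x) \ .$$
Sum this over the interior of a $k$-tower of height $\ell$. The first terms add up to at most $\ell \sum_i H_{\lceil i/2 \rceil}/H_i \leq 3\ell$. The ranks which occur are those of $k_m$-towers with $k_m \leq k$ contained in the given tower, so by \eqref{eq-telescope} their logarithms add up to at most $2 \ell \log A$. This gives (C4).

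Finally, let $C$ be an integer for which (C1) and (C4) hold. Along $k$-towers there are at most $2^{3CH_k}$ sequences $(H_{d(y)})$, and each comes from at most $e^{3C^2H_k}$ words. So (C2) holds after enlarging $C$.
\endproof

\section{Realization in finite smoothness}\label{sec-finite}

In this section, we construct the function $V$ from a code.

\begin{thm}\label{thm-finite}
Let $r \geq 1$ be an integer. Suppose that $(X,T)$ has a code, which is sparse if $r \geq 2$. Then there is $V \in C^r(\mR)$ such that $(X,T)$ is conjugate to a minimal set of $f_V$.
\end{thm}

\subsection{A tree of intervals}

For $j \geq 0$, the set $Y_j = \{x \mid d(x) \geq j\}$ satisfies $U_{2j} \subset Y_j \subset U_j$, and is clopen. Call $x, x' \in Y_j$ equivalent if
$$ c(T^i x) = c(T^i x') \quad {\rm for} ~ 0 < |i| < H_j \ . $$
The sites involved are interior to the two adjacent $j$-towers. The equivalence classes are clopen, and we call them the \emph{nodes of generation $j$}. The only node of generation $0$ is $X$.

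Let $v$ be a node of generation $j$. A \emph{cell} of $v$ is a non-empty set of the form $\{x \in v \mid c(x) = c\}$ with $c \in \cL_j$. The \emph{children} of $v$ are its cells and the nodes of generation $j+1$ contained in $v$. They partition $v$. By (C1) and (C2), there are at most $e^{(20C+1)H_j}$ of them. Each point of finite level lies in exactly one cell.

Set $C_1 = 20C+2$ and $\delta_j = e^{-C_1 H_j}$. Let $I_X = [-\delta_0,\delta_0]$. Inductively, give each child $w$ of a node $v$ of generation $j$ a closed interval $I_w$ of radius $\delta_{j+1}$, such that the concentric doubles of these intervals are disjoint and lie in $I_v$. The bound on the number of children leaves room for this. For $y$ in the cell $w$, let $J(y) = I_w$, and let $p(y) = p_w$ be its center.

Next, set $C_2 = 100 r C_1 + 1$, and define
$$ \tau_{-1} = \tau_0 = 1 \ , \quad \tau_k = e^{-C_2 H_k} ~ (k \geq 1) \ , \qquad \e_0 = \e_1 = K \ , \quad \e_j = 2^{-j} \delta_{j+1}^{\, r-1} ~ (j \geq 2) \ . $$

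\begin{lemma}\label{lem-constants}
If $K$ is sufficiently large, then
\begin{equation}\label{eq-tau}
8 \tau_{j-1} \leq \e_j \delta_{j+1} \quad {\rm for ~ all} ~ j \geq 0 \ ,
\end{equation}
and for every $k$-tower, the product over its interior sites satisfies
\begin{equation}\label{eq-product}
\prod_y \frac{4}{\e_{d(y)}} \leq \tau_k \ .
\end{equation}
\end{lemma}
\proof
For $j \geq 2$, the inequality \eqref{eq-tau} says that $2^{j+3} \leq e^{H_{j-1}}$, which is true. For $j \leq 1$ it holds when $K \geq 8/\delta_2$.

In \eqref{eq-product} we may assume that $k \geq 1$. Let $\ell \geq H_k$ be the height. At least $\ell/2$ interior sites have level $0$, and each contributes the factor $4/K$. The sites of depth $1$ contribute factors at most $1$. A site of depth $j \geq 2$ contributes a factor with logarithm
$$(j+2) \log 2 + 10 (r-1) C_1 H_j \ .$$
The first terms add up to at most $4\ell$ by \eqref{eq-levelsum}. The second terms vanish if $r=1$, and add up to at most $10 (r-1) C_1 C \ell$ by (C4) if $r \geq 2$. So the product is at most $(4/K)^{\ell/2} e^{C' \ell}$, with $C'$ independent of $K$. For large $K$ this is at most $e^{-C_2 \ell}$.
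\endproof

\subsection{Construction of the links}

We define affine functions $V_y$ and affine links with domain $[-1,1]$ by induction. The inductive claim is that each $k$-tower carries a link which depends only on the sequence of cells of its interior sites, and whose coupling is at most the product in \eqref{eq-product}. This holds for $k=0$. Assume it for all levels up to $k$.

Set $L_X = 0$. For a node $v$ of generation $j$, with $1 \leq j \leq k$, choose $x \in v$ and put
\begin{equation}\label{eq-line}
L_v(z) = R^-(0,z) + R^+(z,0) \ ,
\end{equation}
using the links on the two $(j-1)$-towers adjacent to $x$. This affine function does not depend on $x$. For $j=1$ it is zero. For $j \geq 2$, these towers end within $3H_{j-1}$ steps of $x$. The cell of an interior site $y$ is determined by the labels of the sites less than $H_{d(y)} \leq H_{j-2}$ steps from $y$. Those sites differ from $x$, because $x$ and $y$ both lie in $U_{d(y)}$, and they are less than $H_j$ steps from $x$. So the node $v$ determines the two towers' cells, and hence their links.

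Now let $y$ be a site of level $k$ and depth $j \leq k$, and let $v$ be the node of generation $j$ containing $y$. Define
\begin{equation}\label{eq-Vy}
V_y(z) = L_v(z) + \e_j (z - p(y)) \ .
\end{equation}
Form the junction function at $y$ with the adjacent $k$-links. We claim that
\begin{equation}\label{eq-error}
E(z;a,b) = \e_j (z - p(y)) - g(z,a,b) \ , \qquad |g| \leq 2\tau_{j-1} \ , \quad |\partial_z g| \leq 2\tau_{j-1}
\end{equation}
on $[-1,1]^3$, with $g$ affine. For $j=0$ this holds with $g = R^- + R^+$. Let $j \geq 1$. The function $R^+(z,b)$ of the $k$-link on the right of $y$ equals that of the $(j-1)$-link evaluated at $(z,b')$. Here $b' = b'(z,b)$ is the value of the $k$-link at the far end of the $(j-1)$-tower, so it lies in $[-1,1]$ and is $1$-Lipschitz. Thus $R^+(z,b)$ differs from the corresponding term of \eqref{eq-line} by $\beta \, b'(z,b)$, where $\beta$ is a constant with $|\beta| \leq \tau_{j-1}$. The same holds on the left, and \eqref{eq-error} follows.

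By \eqref{eq-tau} and \eqref{eq-error}, the function $E$ changes sign on $J(y)$, and $\partial_z E \geq \e_j/2$. So it has a unique zero $Z(a,b) \in J(y)$, which is affine in $(a,b)$. Condition \eqref{eq-Z} holds with $s = \e_j/2$, since $s \geq 4 \tau_{j-1} \geq 4\tau_k$. Lemma~\ref{lem-glue} now gives links on the $(k+1)$-towers, and each site of level $k$ contributes the factor $2/s = 4/\e_j$ to the coupling. A cell determines the level of its points and their function $V_y$, so the inductive claim holds for $k+1$.

\subsection{Proof of Theorem~\ref{thm-finite}}

Fix a smooth function which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For each node or cell $w$, let $\chi_w$ be its affine rescaling to $I_w$. Writing $v'$ for the parent of a node $v$, define
\begin{equation}\label{eq-V}
V(z) = \sum_{j \geq 1} \ \sum_{v} \chi_v(z) \, (L_v(z) - L_{v'}(z)) \ + \ \sum_{j \geq 0} \ \sum_{w} \chi_w(z) \, \e_j (z - p_w) \ .
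\end{equation}
Here $v$ runs over the nodes of generation $j$, and $w$ over the cells of these nodes. Each inner sum is finite, and its terms have disjoint supports.

For $j \geq 3$, the argument that proved \eqref{eq-error} shows that $L_v - L_{v'}$ and its slope are bounded by $2\tau_{j-2}$ on $[-1,1]$. So the first inner sum has $C^r$-norm $O(\tau_{j-2} \delta_j^{-r})$, which is $O(2^{-j})$ by \eqref{eq-tau}. For $j \geq 2$ the second inner sum has $C^r$-norm $O(\e_j \delta_{j+1}^{1-r}) = O(2^{-j})$. Hence $V \in C^r(\mR)$. On $J(y)$, only the cell and the nodes which contain $y$ contribute to \eqref{eq-V}, and the sum telescopes to $V_y$.

For $x \in U_k$, let $v$ be the node of generation $\lceil k/2 \rceil$ containing $x$, and let $q_k(x)$ be the center of $I_v$. For $m>k$, the value $\vp_m(x)$ is either $q_m(x)$ or a point of $J(x)$, so it lies in $I_v$. Lemma~\ref{lem-limit} therefore gives a continuous function $\vp$ which satisfies \eqref{eq-main} at the points of finite level, and so on all of $X$ by density.

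If $x$ has finite level, then $\vp(x)$ lies in the interval of its cell. If $x$ has infinite level, then $\vp(x)$ lies in intervals of nodes of every generation, and so in the interval of no cell. The intervals of distinct cells are disjoint, so $\vp(x)$ determines $c(x)$. The theorem follows from (C3) and Lemma~\ref{lem-embed}. \qed

\section{The standard family}\label{sec-standard}

In this section, we prove Theorem~\ref{thm-standard}. The function $V$ is now given, up to one parameter, and we adapt the marker sequence to it. A single critical point will supply two solution branches at every level.

\subsection{Solution branches}

Translating both coordinates by $1/4$ turns $F_\mu$ into the map
\begin{equation}\label{eq-cosine}
(u,v) \mapsto (2u - \mu \cos 2\pi u - v, \ u) \ .
\end{equation}
Choose a finite alphabet $\cA_0$ with $h(T) < \frac12 \log |\cA_0|$, and distinct points $p_s \in (1/8,3/8)$ for $s \in \cA_0$. Choose $0 < \rho \leq 1/100$ so that the closed complex disks $\Delta_s$ of radius $\rho$ about the points $p_s$ are disjoint. Let $\Delta$ be the closed disk of radius $\rho$ about $0$, let $I = [-\rho,\rho]$, and let $B$ be the closed unit disk. For a large integer $N$ and $\nu \in [-10,10]$, set $\mu = N - \nu$ and
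\begin{align*}
V^s(z) & = 2z - \mu \cos 2\pi z + \lfloor N \cos 2\pi p_s \rfloor \ , \\
V^*(z) & = 2z - \mu \cos 2\pi z + N = N(1 - \cos 2\pi z) + 2z + \nu \cos 2\pi z \ .
\end{align*}

A site $y$ of level $0$ will have a label $s \in \cA_0$, with $J(y) = \Delta_s$ and $V_y = V^s$. A site of level $n \geq 1$ will have a label in $\cA_n = \{-,+\}$, with $J(y) = \Delta$ and $V_y = V^*$. The $0$-links have domain $B$, and all other links are restricted to the domain $\Delta$.

All links in this section are continuous in $(\nu,z,z')$, holomorphic in $(z,z')$ in the interior of their domain, and real when $z,z'$ are real. Gluing along functions $Z_i$ with these properties preserves them, as the fixed point in Lemma~\ref{lem-glue} is a uniform limit of iterates.

Call $E$ \emph{admissible} if $E = V^* - g$, where $g$ is continuous on $\Delta$, holomorphic inside, and $|g| \leq 2$. Junction functions at sites of positive level are admissible as functions of $z$.

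\begin{lemma}\label{lem-large}
For $N$ sufficiently large there is $\kappa \geq 1$ such that, for all $\nu \in [-10,10]$:
\begin{enumerate}
\item for $a,b \in B$, the equation $V^s(z) = a+b$ has exactly one solution in $\Delta_s$, and $|(V^s)'| \geq 4$ on $\Delta_s$;
\item an admissible function has the form $(z - \alpha)(z - \beta) \psi(z)$, with $|\alpha|, |\beta| \leq \rho/4$ and $\kappa^{-1} \leq |\psi| \leq \kappa$ on $\Delta$;
\item an admissible function which is real on $I$ is positive at $\pm \rho$, and has a unique minimum point in $I$. The minimum is negative if $\nu = -10$, and positive if $\nu = 10$.
\end{enumerate}
\end{lemma}
\proof
The function $V^s$ differs from $N(\cos 2\pi p_s - \cos 2\pi z)$ by a function which is bounded in $C^1$ independently of $N$. So (1) follows from Rouch\'e's theorem.

An admissible function $E$ differs from $N(1 - \cos 2\pi z)$ by at most $13$. By Rouch\'e's theorem it has two zeros in $\Delta$, counted with multiplicity, and both lie in $|z| \leq \rho/4$. The bounds on $\psi$ hold on $\partial \Delta$, and hence on $\Delta$ by the maximum principle. This gives (2).

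For (3), Cauchy's estimate shows that $E$ is strictly convex on $[-\rho/4,\rho/4]$. On the rest of $I$ it exceeds both $0$ and $E(0)$. Finally, $E(0) \leq -8$ if $\nu = -10$, and $E \geq 7$ on $I$ if $\nu = 10$.
\endproof

We fix such an $N$ for the rest of the section.

\begin{lemma}\label{lem-branches}
For $D>0$ there are $\gamma, \tau > 0$ with the following property. Let $E(z;a,b)$ be the junction function, at a site of positive level, of two links with domain $\Delta$ and couplings at most $\tau$. Suppose that $\zeta \in I$ satisfies $E(\zeta;a,b) \leq -D$ for all $a,b \in I$. Then $E$ has two zeros $Z_-(a,b)$ and $Z_+(a,b)$ in $\Delta$, holomorphic in $(a,b)$, each of which satisfies \eqref{eq-Z} with both couplings bounded by $\tau$. For $a,b \in I$ they are real, and $Z_- \leq \zeta - \gamma$ and $Z_+ \geq \zeta + \gamma$.
\end{lemma}
\proof
Set $\gamma = D/\kappa$ and $\tau = \gamma^2/(4\kappa)$. For real $a,b$, the function $E$ is negative at $\zeta$ and positive at $\pm\rho$, so its zeros are real, with $\alpha < \zeta < \beta$. As $D \leq \kappa \, |\zeta - \alpha| \, |\zeta - \beta|$ and both distances are at most $1$, each of them is at least $\gamma$. In particular $\gamma \leq \rho/4$.

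Let $\alpha_0, \beta_0$ be the zeros for $a=b=0$. On the circles of radius $\gamma/2$ about them, $|E(z;0,0)| \geq 3\gamma^2/(4\kappa)$. For all $a,b \in \Delta$ we have $|E(z;a,b) - E(z;0,0)| \leq \tau$. By Rouch\'e's theorem, $E(\cdot\,;a,b)$ has one zero inside each circle. These zeros are at least $\gamma$ apart, so $|\partial_z E| \geq \gamma/\kappa$ at each. The implicit function theorem gives \eqref{eq-Z} with $s = \gamma/\kappa \geq 4\tau$.
\endproof

The two zeros also depend continuously on $\nu$, on any parameter interval where the hypotheses hold.

\subsection{The inductive construction}\label{subsec-induction}

Fix $x_* \in X$. We construct a marker sequence of neighborhoods $U_n$ of $x_*$, together with the labels. We also construct nested intervals $\Pi_n = [-10,\nu_n]$, continuous real functions $\zeta_n$ on $\Pi_n$, constants $\gamma_n > 0$, signs $\sigma_n^-, \sigma_n^+$, and refining partitions $\cP_n$. Let $G_n$ denote the largest height of an $n$-tower.

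Each $(n+1)$-tower will consist of at least $20$ $n$-towers. For $x \in U_{n+1}$, the far ends of the two $n$-towers adjacent to $x$ then have level $n$. We call them the left and right \emph{$n$-flags} of $x$. The labels of level $n$ will obey two rules.
\begin{enumerate}
\item[(R1)] The left and right $n$-flags of $x \in U_{n+1}$ have the labels $\sigma_n^-$ and $\sigma_n^+$ if $x \in U_{n+2}$, and the opposite labels if $x \notin U_{n+2}$.
\item[(R2)] In an $(n+1)$-tower adjacent to a point of $U_{n+2}$, all sites of level $n$ other than flags have the label $+$.
\end{enumerate}
The remaining sites of level $n$ are called \emph{free}. At the end of Step~$n$ the following will hold.
\begin{enumerate}
\item[$(H_n)$] For $\nu \in \Pi_n$, and any choice of the labels of level $n$, the $n$-links glue to $(n+1)$-links, using at each site of level $n$ the branch given by its label. For real boundary values, the value $u$ at a site of level $n$ with label $\pm$ satisfies $\pm(u - \zeta_n) \geq \gamma_n$.
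\end{enumerate}

To begin, name two letters of $\cA_0$ by $-$ and $+$, with $\Delta_-$ to the left of $\Delta_+$. Let $\zeta_0$ be a real point strictly between these two disks, and let $\gamma_0$ be its distance from their union. Set $U_0 = X$, $\nu_0 = 10$ and $\cP_{-1} = \{X\}$. Then $(H_0)$ holds for any choice of $U_1$, by Lemma~\ref{lem-large}(1).

At the start of Step~$n$, we know $U_0, \ldots, U_n$, the labels of levels at most $n-2$, the signs $\sigma_i^\pm$ for $i<n$, and $\Pi_n$, $\zeta_n$, $\gamma_n$. The step has four parts.

\medskip
\noindent\emph{(i) The signs.} The labels in the two $n$-towers adjacent to $x_*$ are already determined. Indeed, those of level $n-1$ are forced by (R1) and (R2), since $x_*$ will lie in $U_{n+1}$ and the far ends will not. These towers carry links, by $(H_{n-1})$ if $n \geq 1$. For $\nu \in \Pi_n$, let $E_n(z;a,b)$ be their junction function at $x_*$, with $V_{x_*} = V^*$. Set
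$$ M_n(z) = E_n(z;\zeta_n,\zeta_n) \ . $$

A solution of the equations in Definition~\ref{def-link} is determined by two consecutive values. Hence $R^+(z,b)$ is injective in $b$, and $R^-(a,z)$ is injective in $a$. For real arguments, $E_n$ is therefore strictly monotone in $a$ and in $b$. By continuity, the directions do not depend on $\nu \in \Pi_n$ or $z \in I$. Let $\sigma_n^-$ be $+$ if $E_n$ increases with $a$, and $-$ otherwise. Define $\sigma_n^+$ in the same way using $b$. By compactness, there is $D_{n+1} > 0$ such that for $\nu \in \Pi_n$, $z \in I$ and real $a,b$ in the domain,
\begin{align}
E_n(z;a,b) & \geq M_n(z) + D_{n+1} && {\rm if} ~ \sigma_n^-(a - \zeta_n) \geq \gamma_n ~ {\rm and} ~ \sigma_n^+(b - \zeta_n) \geq \gamma_n \ , \label{eq-up} \\
E_n(z;a,b) & \leq M_n(z) - D_{n+1} && {\rm if} ~ \sigma_n^-(a - \zeta_n) \leq -\gamma_n ~ {\rm and} ~ \sigma_n^+(b - \zeta_n) \leq -\gamma_n \ . \label{eq-down}
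\end{align}
Let $\gamma_{n+1}$ and $\tau_{n+1}$ be the constants given by Lemma~\ref{lem-branches} for $D = D_{n+1}$.

\medskip
\noindent\emph{(ii) The parameter.} Let $\theta_n(\nu) = \min_I M_n$, a continuous function on $\Pi_n$. By Lemma~\ref{lem-large}(3) we have $\theta_n(-10) < 0$. We claim that $\theta_n(\nu_n) > 0$. For $n=0$ this is again Lemma~\ref{lem-large}(3). For $n \geq 1$ we have $M_n(z) = E_{n-1}(z;a',b')$, where $a',b'$ are the values of the links at the $(n-1)$-flags of $x_*$. So (R1), $(H_{n-1})$ and \eqref{eq-up} give $M_n \geq M_{n-1} + D_n$ on $I$. The claim follows, because $\nu_n$ was chosen in the previous step to be a zero of $\theta_{n-1}$.

Let $\nu_{n+1}$ be the smallest zero of $\theta_n$. For $\nu \in \Pi_{n+1}$, let $\zeta_{n+1}(\nu)$ be the minimum point of $M_n$ on $I$. It is continuous in $\nu$ because it is unique, and
\begin{equation}\label{eq-nonpos}
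M_n(\zeta_{n+1}) = \theta_n(\nu) \leq 0 \quad {\rm for} ~ \nu \in \Pi_{n+1} \ .
\end{equation}

\medskip
\noindent\emph{(iii) The markers.} If $n \geq 1$, use asymptotic $h$-expansiveness to choose a partition $\cP_{n-1}$ which refines $\cP_{n-2}$, has mesh at most $1/n$, and satisfies
\begin{equation}\label{eq-tail}
h(T|\cP_{n-1}) < \frac{\log |\cA_n|}{2G_n} \ .
\end{equation}
This inequality also holds for $n=0$, by the choice of $\cA_0$. Now choose a clopen neighborhood $U_{n+1} \subset U_n$ of $x_*$ so small that:
\begin{enumerate}
\item[(U1)] the $n$-towers adjacent to any point of $U_{n+1}$ have the same heights, the same interior levels, and the same labels of levels at most $n-2$ as those adjacent to $x_*$;
\item[(U2)] each $(n+1)$-tower consists of $p \geq 20$ $n$-towers, where $p$ is so large that $2^{1-p} \leq \min\{\tau_{n+1}, 2^{-n-1}\}$;
\item[(U3)] if $n \geq 1$, the height $\ell$ of each $(n+1)$-tower satisfies $\ell \geq 6 G_{n-1} G_n$ and
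$$\bN(\cP_{n-1}|\cP_{n-2},\ell) \leq |\cA_{n-1}|^{\ell/(2G_{n-1})} \ .$$
\end{enumerate}
This is possible because the data in (U1) are locally constant, and small neighborhoods of $x_*$ have long return times. For (U3) we also use \eqref{eq-tail} with $n-1$ in place of $n$. By (U2) and Lemma~\ref{lem-glue}, all $(n+1)$-links will have coupling at most $\min\{\tau_{n+1}, 2^{-n-1}\}$.

\medskip
\noindent\emph{(iv) The labels.} Let $n \geq 1$. We define the labels of level $n-1$. Those at sites which are not free are given by (R1) and (R2). An $(n+1)$-tower of height $\ell$ contains at least $\ell/G_{n-1}$ $(n-1)$-towers. Among the initial sites of those in a given $n$-tower, one lies in $U_n$ and two are flags. Rule (R2) removes at most $2G_n$ further sites. So the number of free sites of level $n-1$ is at least
$$ \frac{17}{20} \cdot \frac{\ell}{G_{n-1}} - 2G_n \ \geq \ \frac{\ell}{2G_{n-1}} \ . $$
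For each $\cP_{n-2}$-name of length $\ell$, use (U3) to fix an injection from the $\cP_{n-1}$-names refining it into the words of length $\lceil \ell/(2G_{n-1}) \rceil$ over $\cA_{n-1}$. In each $(n+1)$-tower, write the word assigned to its $\cP_{n-1}$-name on the first free sites, and write $+$ on the rest. The resulting labels are locally constant.

By (U1), (R1) and (R2), the $n$-towers adjacent to any point of $U_{n+1}$ now carry the same links as those adjacent to $x_*$.

It remains to verify $(H_n)$. Let $y$ have level $n$. Its junction function, formed with the adjacent $n$-links, is $E(z;a,b) = E_{n-1}(z;a',b')$, where $a',b'$ are the values at the $(n-1)$-flags of $y$. As $y \notin U_{n+1}$, these flags have the labels opposite to $\sigma_{n-1}^\pm$. By $(H_{n-1})$, \eqref{eq-down} and \eqref{eq-nonpos}, for $\nu \in \Pi_n$ and $a,b \in I$,
$$ E(\zeta_n;a,b) \leq M_{n-1}(\zeta_n) - D_n \leq -D_n \ . $$
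The $n$-links have coupling at most $\tau_n$. So Lemmas~\ref{lem-branches} and~\ref{lem-glue} give $(H_n)$. This completes Step~$n$.

\subsection{Proof of Theorem~\ref{thm-standard}}

Let $\nu_\infty = \lim \nu_n$, which lies in every $\Pi_n$. Let $m>n \geq 1$. The junction function at any $x \in U_m$, formed with $m$-links, has the form $E_n(z;a',b')$ with $a',b' \in \Delta$. As the $n$-links have coupling at most $2^{-n}$, this gives
\begin{equation}\label{eq-close}
|E(z;a,b) - M_n(z)| \leq 2^{-n} \quad {\rm for} ~ z,a,b \in \Delta ~ {\rm and} ~ \nu \in \Pi_m \ .
\end{equation}
In particular $|M_m - M_n| \leq 2^{-n}$. Taking $\nu = \nu_{m+1}$, where $\theta_m$ vanishes, we get $\theta_n(\nu_{m+1}) \geq -2^{-n}$. Letting $m \to \infty$ and using \eqref{eq-nonpos}, we obtain $-2^{-n} \leq \theta_n(\nu_\infty) \leq 0$.

Now fix $\nu = \nu_\infty$. The functions $M_n$ converge uniformly to an admissible function $M_\infty$, whose minimum on $I$ is $0$. By Lemma~\ref{lem-large}(3), it has a unique zero $z_\infty \in I$. Restrict all links to real boundary values. The value $u$ of a link at an interior site of level greater than $n$ is a zero of a junction function as in \eqref{eq-close}, so $|M_\infty(u)| \leq 2^{1-n}$. These values therefore tend to $z_\infty$, uniformly, as $n \to \infty$.

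Thus Lemma~\ref{lem-limit} applies with $q_k \equiv z_\infty$, and gives a continuous function $\vp \colon X \to \mR$. The intervals $\Delta_s \cap \mR$ and $I$ are disjoint, so we can choose $V \in C^\infty(\mR)$ which agrees with $V^s$ and $V^*$ on them. Then \eqref{eq-main} holds at the points of finite level, and so on all of $X$.

We check that the sequence $(\vp(T^jx))$ determines $x$. It determines the visits to $U_1$ and the labels of level $0$. Suppose that it determines the visits to $U_0, \ldots, U_{n+1}$ and the labels of levels at most $n$. By (R1), the $n$-flags show which visits to $U_{n+1}$ lie in $U_{n+2}$. At the other visits, the label is the sign of $\vp - \zeta_{n+1}$, by $(H_{n+1})$. So all levels and labels are determined. By part (iv) and induction on $n$, the labels of the free sites then determine the $\cP_n$-name of $x$ on $\mZ$, for every $n$. Hence they determine $x$.

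By Lemma~\ref{lem-embed}, the map $\Phi$ conjugates $(X,T)$ to a minimal set of $f_V$. The values of $\vp$ lie in an interval of length less than $1$, so $\Phi$ remains injective modulo $\mZ^2$. On these values, $V(z)$ is congruent to $2z - \mu \cos 2\pi z$ modulo $\mZ$, where $\mu = N - \nu_\infty$. So $\Phi$ also conjugates $(X,T)$ to a minimal set of the map \eqref{eq-cosine}. \qed

\medskip

The proof has also shown the following.

\begin{cor}\label{cor-smoothV}
If $(X,T)$ is asymptotically $h$-expansive, then there is $V \in C^\infty(\mR)$ such that $(X,T)$ is conjugate to a minimal set of $f_V$.
\end{cor}

\section{Minimal sets of foliations}\label{sec-foliations}

In this section, we complete the proofs of Theorem~\ref{thm-main} and Corollary~\ref{cor-improve}.

\subsection{Sufficiency}

Assume $(E_r)$. If $r$ is finite, we may replace it by $\lceil r \rceil$, which does not change the condition. Propositions~\ref{prop-code} and~\ref{prop-sparse}, Theorem~\ref{thm-finite} and Corollary~\ref{cor-smoothV} give $V \in C^r(\mR)$ and a minimal set $\Phi(X)$ of $f_V$ which is conjugate to $(X,T)$.

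The map $f_V$ is the rotation $(u,v) \mapsto (-v,u)$ followed by the shear $(u,v) \mapsto (u + V(v), v)$. Each is the time-one map of a Hamiltonian flow whose Hamiltonian is of class $C^{r+1}$. Cut off both Hamiltonians outside a large disk, and run the two flows one after the other. This gives a divergence-free $C^r$ vector field $\xi_t$ on a larger disk $D^2$, which vanishes near $\partial D^2$ and for $t$ near $0$ and $1$. Its time-one map agrees with $f_V$ near $\Phi(X)$. This proves (2) in Theorem~\ref{thm-main}, and extending by the identity to $\mS^2$ proves (3).

The vector field $\partial_t + \xi_t$ defines a $C^r$-foliation of $D^2 \times \mS^1$. It is the product foliation near the boundary, and it has a minimal set homeomorphic to $\Sigma(X,T)$. Insert it in place of a trivializing neighborhood of one fiber of the Hopf fibration of $\mS^3$. This proves (4), and hence (5).

\subsection{Necessity}\label{subsec-necessity}

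We use the following known results.

\begin{thm}\label{thm-known}
Let $g$ be a $C^r$-map of a closed manifold onto itself.
\begin{enumerate}
\item If $r \geq 1$, then $g$ has finite topological entropy \cite{Bowen}.
\item If $r>1$, then $g$ has a symbolic extension (\cite{Burguet} for surfaces, \cite{LY} in general).
\item If $r = \infty$, then $g$ is asymptotically $h$-expansive \cite{Buzzi}.
\end{enumerate}
\end{thm}

Each of these properties passes to a closed invariant set $X$ on which $g$ is a homeomorphism. For (2), let $\pi$ be the extension and $S$ the shift. Then the subshift $\bigcap_{n \geq 0} S^n(\pi^{-1}(X))$ maps onto $X$, by compactness. Thus (3) implies (1) in Theorem~\ref{thm-main}. That (5) implies (1) follows in the same way from the next lemma.

\begin{lemma}\label{lem-transversal}
Suppose that $\Sigma(X,T)$ is homeomorphic to a minimal set $\fM$ of a one-dimensional $C^r$-foliation of codimension $q$. Then $(X,T)$ is conjugate to an invariant set of a $C^r$-map of $\mT^q$ onto itself.
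\end{lemma}
\proof
Identify $\Sigma(X,T)$ with $\fM$, and $X$ with the section $X \times \{0\}$. In a foliation chart, $\fM$ is the product of an interval with a locally compact subset of $\mR^q$. This subset is totally disconnected, since all small subcontinua of $\Sigma(X,T)$ are arcs or points. Hence short segments of the suspension flow lie in plaques, and short arcs in plaques of $\fM$ are segments of the flow.

The transverse projection of a chart is therefore injective on a small clopen neighborhood in $X$ of any given point. Otherwise, two distinct points of $X$ would be joined by a short segment of the flow. Partition $X$ into finitely many such neighborhoods, and translate their projections so that they are disjoint. This gives an embedding $\iota \colon X \to \mR^q$.

Near each point $\iota(x)$, the map $\iota T \iota^{-1}$ is the restriction of a $C^r$-map defined on an open subset of $\mR^q$. Up to translations, this map is the holonomy along the flow segment from $x$ to $Tx$. Cover $\iota(X)$ by the domains of finitely many such maps $g_i$. Choose smooth functions $\psi_i$, compactly supported in these domains, whose sum is $1$ on $\iota(X)$. Then
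$$ g = {\rm id} + \sum_i \psi_i \, (g_i - {\rm id}) $$
is a $C^r$-map which agrees with $\iota T \iota^{-1}$ on $\iota(X)$, and is the identity outside a large cube. Extending $g - {\rm id}$ periodically gives a map of a torus. This map is homotopic to the identity, so it is onto.
\endproof

This completes the proof of Theorem~\ref{thm-main}. The preprint \cite{LY} is used only to deduce (1) from (3) or (5) when $1<r<\infty$. The equivalence of (1), (2) and (4) needs only the surface case \cite{Burguet}.

For Corollary~\ref{cor-improve}, write $\fM \cong \Sigma(X,T)$, so that $(X,T)$ satisfies $(E_r)$. If $r>1$, then Theorem~\ref{thm-known}(2) and Lemma~\ref{lem-transversal} give a symbolic extension, and Theorem~\ref{thm-main} applies for every finite $s$. If $r = \infty$, take the suspension of the map $F_\mu$ given by Theorem~\ref{thm-standard}.

\subsection{Open problems}

Our results leave Problem~\ref{prob-main} open in two directions. The first concerns one-dimensional leaves which cannot be coherently oriented. Equation \eqref{eq-main} is unchanged when time is reversed, but our codes use the orientation.

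\begin{prob}
Is a non-orientable one-dimensional minimal matchbox manifold realizable in class $C^r$ whenever its orientation double cover is?
\end{prob}

The second concerns leaves of higher dimension, where the holonomy is no longer generated by a single map. This case includes the non-homogeneous weak solenoids of \cite{DHL}.

\begin{prob}
Find conditions on a minimal Cantor action of $\mZ^n$, or of a surface group, which characterize when its suspension is a minimal set of a $C^r$-foliation. Are there again only three distinct regularity classes?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AM} J.~Aarts and M.~Martens, \emph{Flows on one-dimensional spaces}, Fund. Math. 131 (1988).

\bibitem{AA} S.~Aubry and G.~Abramovici, \emph{Chaotic trajectories in the standard map. The concept of anti-integrability}, Phys. D 43 (1990).

\bibitem{BKM} L.~Block, J.~Keesling and M.~Misiurewicz, \emph{Strange adding machines}, Ergodic Theory Dynam. Systems 26 (2006).

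\bibitem{BKO} J.~Boro\'nski, J.~Kupka and P.~Oprocha, \emph{All minimal Cantor systems are slow}, Bull. Lond. Math. Soc. 51 (2019); arXiv:1902.10641.

\bibitem{Bowen} R.~Bowen, \emph{Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. 153 (1971).

\bibitem{BD} M.~Boyle and T.~Downarowicz, \emph{The entropy theory of symbolic extensions}, Invent. Math. 156 (2004).

\bibitem{BFF} M.~Boyle, D.~Fiebig and U.~Fiebig, \emph{Residual entropy, conditional entropy and subshift covers}, Forum Math. 14 (2002).

\bibitem{Burguet} D.~Burguet, \emph{Symbolic extensions in intermediate smoothness on surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012); arXiv:1103.5843.

\bibitem{Buzzi} J.~Buzzi, \emph{Intrinsic ergodicity of smooth interval maps}, Israel J. Math. 100 (1997).

\bibitem{CH} A.~Clark and S.~Hurder, \emph{Embedding solenoids in foliations}, Topology Appl. 158 (2011).

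\bibitem{Dow} T.~Downarowicz, \emph{Entropy structure}, J. Anal. Math. 96 (2005).

\bibitem{DN} T.~Downarowicz and S.~Newhouse, \emph{Symbolic extensions and smooth dynamical systems}, Invent. Math. 160 (2005).

\bibitem{DS} T.~Downarowicz and J.~Serafin, \emph{Possible entropy functions}, Israel J. Math. 135 (2003).

\bibitem{Duarte} P.~Duarte, \emph{Plenty of elliptic islands for the standard family of area preserving maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11 (1994).

\bibitem{DHL} J.~Dyer, S.~Hurder and O.~Lukina, \emph{Molino theory for matchbox manifolds}, Pacific J. Math. 289 (2017); arXiv:1610.03896.

\bibitem{FS} J.~Fr\"ohlich and T.~Spencer, \emph{Absence of diffusion in the Anderson tight binding model for large disorder or low energy}, Comm. Math. Phys. 88 (1983).

\bibitem{GST} J.-M.~Gambaudo, D.~Sullivan and C.~Tresser, \emph{Infinite cascades of braids and smooth dynamical systems}, Topology 33 (1994).

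\bibitem{Hurder} S.~Hurder, \emph{Lipschitz matchbox manifolds}, arXiv:1309.1512.

\bibitem{Krieger} W.~Krieger, \emph{On the subsystems of topological Markov chains}, Ergodic Theory Dynam. Systems 2 (1982).

\bibitem{LY} C.~Luo and D.~Yang, \emph{Symbolic extension of $C^{1,\alpha}$ maps in arbitrary dimensions}, preprint (2026), arXiv:2608.05701.

\bibitem{MM} L.~Markus and K.~Meyer, \emph{Periodic orbits and solenoids in generic Hamiltonian dynamical systems}, Amer. J. Math. 102 (1980).

\bibitem{Mis} M.~Misiurewicz, \emph{Topological conditional entropy}, Studia Math. 55 (1976).

\bibitem{Schwartz} A.~Schwartz, \emph{A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds}, Amer. J. Math. 85 (1963).

\bibitem{Yomdin} Y.~Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987).

\end{thebibliography}

\end{document}
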